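# The free abelian lattice-ordered group on two generators has a decidable theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free abelian lattice-ordered group on two generators has a decidable first-order theory. This settles the last open case of the decision problem for free abelian lattice-ordered groups of finite rank. Decidability persists with parameters and with quantifiers over ideals. We also determine exactly which finitely presented abelian lattice-ordered groups, and which finitely presented MV-algebras, have decidable theories.

## 1. Introduction

An *ℓ-group* is here an abelian lattice-ordered group, in the language {+, −, 0, ∧, ∨}. An *ideal* is a convex ℓ-subgroup. Let $F_n$ be the free ℓ-group on $n$ generators. It consists of the continuous, positively homogeneous, piecewise linear functions $\mathbb R^n\to\mathbb R$ with finitely many pieces, each with integer coefficients. The coordinate functions are free generators [1, 2].

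### Previous results

The theory of all ℓ-groups is hereditarily undecidable (Gurevich [9]). The theory of $F_1\cong\mathbb Z\times\mathbb Z$ is decidable, by Presburger's theorem.

Glass, Macintyre and Point [6] proved that $\mathrm{Th}(F_n)$ is undecidable for $n\ge3$. They also claimed decidability for $F_2$ and for the free vector lattice on two generators, but the argument was incorrect; see their erratum.

Tressl [16] proved the vector lattice statement by reducing it to the theory of a lattice of zero sets. Shen and Weispfenning had obtained a similar reduction; see [15] for a recent account. These reductions require divisibility. Tressl records that "the decidability of the free abelian ℓ-group in 2 generators remains open" [16, 4.3(ii)]. I know of no later solution.

### New results

**Theorem A.** *The theory of $F_2$ is decidable. It remains decidable with constants for the two generators and with quantifiers over ideals.*

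For a finite union $C\subseteq\mathbb R^n$ of rational polyhedral cones, let $F(C)$ be the ℓ-group of restrictions to $C$ of members of $F_n$. Up to isomorphism, these are exactly the finitely presented ℓ-groups [2]. Similarly, the finitely presented MV-algebras are the algebras $M(P)$ of McNaughton functions on rational polyhedra $P\subseteq[0,1]^n$ [10].

**Theorem B.** *The theory of $F(C)$ is decidable if and only if $\dim C\le2$. The theory of $M(P)$ is decidable if and only if $\dim P\le1$. In particular, the Lindenbaum algebra $M([0,1])$ of one-variable Łukasiewicz logic has a decidable theory.*

**Theorem C.** *The common theory of all $n$-generated ℓ-groups is decidable if and only if $n\le2$. The common theory of all $n$-generated MV-algebras is decidable if and only if $n\le1$.*

The main new content is decidability. The undecidability assertions adapt the method of Grzegorczyk [8] and of [6].

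### Method

We follow the idea of Pakhomov's decision procedure for the free $\emptyset$-generated $\mathbf{GLP}_n$-algebras [12, §§5–6]. He cuts a quantified element, along a linear order, into a finite but unbounded number of simple pieces. He shows that pieces can be reassembled, and replaces the quantifier by a finite-state computation on their types. This is a composition argument in the tradition of Feferman and Vaught [5].

We cut along the circle of rays in $\mathbb R^2$, where two new obstacles appear. First, adjacent pieces must agree in an unbounded integer value, which no finite type can record. Lemma 4 shows that agreement modulo a fixed integer, together with bounded order information, suffices for splicing. Second, the types are not piecewise constant: a condition such as $f(v)=1$ can hold on an infinite discrete set of rational rays. Lemmas 1 and 2 show that these patterns are regular in the Stern–Brocot tree. Rabin's theorem then performs the finite-state computation.

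## 2. Germs and the Stern–Brocot forest

Write $F=F_2$, with generators $x,y$. A *form* is a function $ax+by$ with $a,b\in\mathbb Z$. Congruence of forms is coefficientwise.

Let $S$ be the circle of rays from the origin. Identify its dense subset of rational rays with the set $X$ of primitive vectors of $\mathbb Z^2$. Thus $f(u)\in\mathbb Z$ for $f\in F$ and $u\in X$. At an irrational ray we evaluate functions at the unit vector.

### Germs

Each $u\in X$ has a counterclockwise side $+$ and a clockwise side $-$. For $\varepsilon\in\{+,-\}$, let $f_u^\varepsilon$ be the form that agrees with $f$ near $u$ on side $\varepsilon$. Put
$$\lambda_u^\varepsilon(v)=\varepsilon\det(u,v).$$
This form has coprime coefficients and is positive on side $\varepsilon$. Its integer multiples are exactly the forms vanishing at $u$. So if $f(u)=0$, there is a unique integer *slope* $\partial^\varepsilon f(u)$ with
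$$f_u^\varepsilon=\partial^\varepsilon f(u)\cdot\lambda_u^\varepsilon .$$

We use the following description of germs.

**(G)** *The pairs $(f_u^-,f_u^+)$, for $f\in F$, are exactly the pairs of forms that agree at $u$.*

Indeed, if $L^+-L^-=s\lambda_u^+$, take $f=L^-+s(\lambda_u^+\vee0)$.

### The forest

Let $e_0,e_1,e_2,e_3$ be $(1,0),(0,1),(-1,0),(0,-1)$, with indices modulo 4. Form four binary trees with roots $(e_i,e_{i+1})$. A node $(a,b)$ has left child $(a,a+b)$ and right child $(a+b,b)$. Every node satisfies $\det(a,b)=1$.

Identify the node $(a,b)$ with the vector $w=a+b$. Put $w^-=a$ and $w^+=b$, and let $A_w$ be the open arc from $a$ to $b$. Also put $e_i^\pm=e_{i\pm1}$. The following facts are standard [7, §4.5].

- Each element of $X\setminus\{e_0,\dots,e_3\}$ occurs exactly once as a node.
- The subtree with root $w$ is $A_w\cap X$.
- Irrational rays correspond to the branches with infinitely many left steps and infinitely many right steps. The arcs along such a branch form a neighbourhood basis of the ray.

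Let $\mathcal T$ be the set $X$ with the two child relations and with names for the roots and the $e_i$. By Rabin's theorem [13], the monadic second-order (MSO) theory of $\mathcal T$ is decidable. Finiteness of a set is MSO-definable in $\mathcal T$. So is the relation "the path from $u$ down to $v$ belongs to $W$", for each regular language $W\subseteq\{0,1\}^*$, where 0 means left and 1 means right.

**Lemma 1.** *The following are MSO-definable in $\mathcal T$, effectively in the given data:*

1. *each element of $X$, and the cyclic order;*
2. *each congruence class of vectors modulo $N$;*
3. *for $k\ge1$, the relation $D_k^\varepsilon(u,v)$ saying that $v$ lies in the open cone spanned by $u,u^\varepsilon$ and that $\lambda_u^\varepsilon(v)=k$;*
4. *the set $\{v\in X:L(v)\ge k\}$, for a form $L$ and an integer $k$.*

*Proof.* (1) Each node is specified by its path from a root. Within a quadrant, the counterclockwise order is the in-order of the tree.

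(2) A finite automaton reading the path to $(a,b)$ can maintain $(a,b)$ modulo $N$.

(3) By symmetry take $\varepsilon=+$. The pair $(u,u^+)$ is the right child of $u$, or a root if $u$ is one of the $e_i$. Its subtree consists of the primitive vectors in the stated cone.

From this node, the path $0^j$ leads to $(u,ju+u^+)$, whose sum has $\lambda_u^+$-value 1. The path $0^j1$ leads to a pair whose entries both have value 1. Hence the value at the end of a path $0^j1p$ depends only on the word $p$, and is at least $|p|+2$. The paths giving value $k$ therefore form the language $0^*$ if $k=1$, and a language $0^*1W_k$, with $W_k$ finite and computable, if $k\geq 2$.

(4) The case $L=0$ is trivial. Otherwise $L=s\lambda_u^+$ for some $s\ge1$ and $u\in X$. The sets $\{L\ge0\}$ and $\{L=0\}$ are definable by (1). Since $-\lambda_u^+=\lambda_{-u}^+$, it suffices to define $\{\lambda_u^+=k\}$ for each fixed $u$ and $k\ge1$.

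This set consists of the primitive vectors $ju+ku^+$ with $j\in\mathbb Z$. Those with $j>0$ are defined by $D_k^+(u,\cdot)$. We have $\lambda_{-u}^-=\lambda_u^+$, and $(-u)^-$ is either $u^+-u$ or $u^+$. Hence $D_k^-(-u,\cdot)$ defines a subset containing all those with $j<-k$. The finitely many remaining vectors can be listed. ∎

### An expanded language

Extend MSO logic over $\mathcal T$ by *group variables*, which range over $F$ and may be quantified. A *term* is an integer linear combination of $x$, $y$ and group variables. For each term $t$ and point variable $u$, add the following atomic formulas, called *tests*:

- **(V)** $t(u)\ge k$;
- **(S)** $t(u)=0$ and $\partial^\varepsilon t(u)\ge k$;
- **(C)** $t_u^\varepsilon\equiv L\pmod m$.

Here the integers $k$ and $m\ge1$, the sign $\varepsilon$ and the form $L$ are fixed in each test. Call this language $\mathcal L$.

The relation $f\le g$ is expressed by $\forall u\,(g-f)(u)\ge0$. The lattice operations are definable from the order. So $\mathcal L$ expresses every first-order statement about $(F,x,y)$.

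## 3. Colourings

Throughout this section fix $N\ge1$ and $t_1,\dots,t_r\in F$, with $r\ge1$. Define the truncation
$$\tau(a)=\max(-N,\min(a,N)).$$

A *colour* $\kappa$ consists of

- integers $a_1,\dots,a_r\in[-N,N]$;
- integers $s_i^-,s_i^+\in[-N,N]$ for each $i$ with $a_i=0$;
- two residue classes $\rho^-,\rho^+$ of forms modulo $N$.

The set $K$ of colours is finite. Each $g\in F$ determines a colouring $c_g:X\to K$, whose value at $u$ is given by
$$a_i=\tau\big((g-t_i)(u)\big),\qquad s_i^\varepsilon=\tau\big(\partial^\varepsilon(g-t_i)(u)\big),\qquad \rho^\varepsilon=g_u^\varepsilon \bmod N .$$
We shall characterize the maps $X\to K$ of the form $c_g$.

Call a colour *generic* if all $a_i\in\{-N,0,N\}$, all its slope entries are 0, and $\rho^-=\rho^+$.

For a colour $\kappa$ and $1\le d\le N$, define a colour $\pi^\varepsilon(\kappa,d)$ as follows. Both its residues are $\rho^\varepsilon$, all its slope entries are 0, and its value entries are
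$$a_i'=\begin{cases}N\operatorname{sgn}a_i&\text{if }a_i\ne0,\\ \tau(s_i^\varepsilon d)&\text{if }a_i=0.\end{cases}$$

**Lemma 2 (nearby colours).** *Let $g\in F$.*

*(a) Let $u\in X$. For all $v\in X\setminus\{u\}$ sufficiently near $u$ on side $\varepsilon$,*
$$c_g(v)=\pi^\varepsilon\big(c_g(u),\min(\lambda_u^\varepsilon(v),N)\big).$$

*(b) Near an irrational ray $\theta$, the colouring $c_g$ is constant and generic. Its value entries are $N\operatorname{sgn}(g-t_i)(\theta)$. Its residue is that of the form agreeing with $g$ near $\theta$.*

*Proof.* Put $h=g-t_i$. If $h$ is nonzero at a ray, then on an arc around that ray it has constant sign and satisfies $|h(v)|\ge\delta\|v\|$ for some $\delta>0$. Only finitely many $v\in X$ have $\|v\|<N/\delta$. So $|h(v)|\ge N$ at all sufficiently near points of $X$, except possibly the ray itself.

If $h(u)=0$ with $u\in X$, then near $u$ on side $\varepsilon$ we have $h(v)=s\lambda_u^\varepsilon(v)$, where $s=\partial^\varepsilon h(u)$. For integers $s$ and $l\ge1$,
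$$\tau(sl)=\tau\big(\tau(s)\min(l,N)\big).$$
This is zero only if $s=0$. In that case $h$ vanishes near $v$, so both its slopes at $v$ are 0.

If $h(\theta)=0$ with $\theta$ irrational, then $h$ vanishes near $\theta$, since a nonzero form cannot vanish on an irrational ray.

The assertions about residues follow from piecewise linearity. ∎

**Lemma 3 (one point).** *For each colour $\kappa$ one can compute a formula $\psi_\kappa(u)$ that holds exactly when $c_g(u)=\kappa$ for some $g\in F$. It is a Boolean combination of congruences on $u$ and tests of the $t_i$ and $t_i-t_j$. The same formula works for all values of $t_1,\dots,t_r$.*

*Proof.* We first recall the basic step of quantifier elimination for Presburger arithmetic [4]. Fix a nonempty finite set $J$, integers $\alpha_i\in[-N,N]$ for $i\in J$, and a residue $\eta$ modulo $N$. Given integers $b_i$, consider the system
$$z\equiv\eta\pmod N,\qquad \tau(z-b_i)=\alpha_i\quad(i\in J).\tag{$*$}$$
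If a solution is at distance at least $2N$ from every $b_i$, moving it by $N$ towards a fixed $b_i$ gives another solution. So a solvable system has a solution $z=b_i+m$ with $i\in J$ and $|m|<2N$. Solvability is therefore a computable Boolean combination of congruences modulo $N$ on the $b_i$ and inequalities $b_i-b_j\ge k$.

Now split into finitely many cases according to the residues modulo $N$ of $u$ and of all the forms $(t_i)_u^\varepsilon$. These cases are described by congruences on $u$ and tests (C). Fix one of them.

*Suppose all $a_i\ne0$.* Since $u$ is primitive, the forms in $\rho^\varepsilon$ take at $u$ exactly the values congruent to $\rho^\varepsilon(u)$. By (G), a suitable $g$ exists if and only if $\rho^-(u)\equiv\rho^+(u)$ and $(*)$ is solvable for
$$J=\{1,\dots,r\},\qquad \eta=\rho^+(u),\qquad \alpha_i=a_i,\qquad b_i=t_i(u).$$
Our case determines all the residues involved. The inequalities $b_i-b_j\ge k$ are tests (V).

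*Suppose $J=\{i:a_i=0\}$ is nonempty.* Fix $l\in J$. We need $g(u)=t_l(u)$. The value entries are then correct exactly when
$$\tau\big((t_l-t_i)(u)\big)=a_i\quad\text{for all }i.$$
This is a Boolean combination of tests (V). Assume that it holds.

By (G), the available germs are $g_u^\varepsilon=(t_l)_u^\varepsilon+z^\varepsilon\lambda_u^\varepsilon$, with independent integers $z^-,z^+$. For $i\in J$ put $b_i^\varepsilon=\partial^\varepsilon(t_i-t_l)(u)$. The remaining requirements are, for each $\varepsilon$,
$$z^\varepsilon\lambda_u^\varepsilon\equiv\rho^\varepsilon-(t_l)_u^\varepsilon\pmod N,\qquad \tau(z^\varepsilon-b_i^\varepsilon)=s_i^\varepsilon\quad(i\in J).$$
The coefficients of $\lambda_u^\varepsilon$ are coprime. So the congruence either has no solution or prescribes one residue of $z^\varepsilon$, and our case determines the outcome. For the same reason, our case determines each $b_i^\varepsilon$ modulo $N$.

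We again have systems of the form $(*)$. Since $b_i^\varepsilon-b_j^\varepsilon=\partial^\varepsilon(t_i-t_j)(u)$, the resulting inequalities are tests (S). ∎

**Lemma 4 (splicing).** *Let $c:X\to K$. Suppose that every ray has a neighbourhood on which $c$ agrees with some $c_g$. Then $c=c_g$ on all of $X$ for a single $g\in F$.*

*Proof.* We first splice two functions. Suppose $c_g=c_h=c$ on an open arc $U$. Pass to a subarc, shorter than a semicircle, on which both $g$ and $h$ are forms. Their residues agree, so $h-g=NL$ on $U$ for a form $L$.

Choose $p,w,q\in U\cap X$ in this order along $U$, counterclockwise. Put $b=n(\lambda_w^+\vee0)$, with $n$ so large that $b(q)>|L(q)|$. Define
$$f=g+N\big((L\wedge b)\vee(-b)\big)\in F.$$
Then $f=g$ near $p$ and $f=h$ near $q$. At every ray of $U$, the value of $f$ lies between those of $g$ and $h$.

We claim that $c_f(v)=c(v)$ for each $v\in U\cap X$.

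- The residues agree because $f-g\in NF$.
- The number $(f-t_i)(v)$ lies between $(g-t_i)(v)$ and $(h-t_i)(v)$. These two have the same truncation, so all three do.
- If this truncation is 0, all three numbers are 0. Evaluate the three differences at a ray near $v$ on side $\varepsilon$, and divide by $\lambda_v^\varepsilon$. This shows that the slope of $f-t_i$ lies between the other two slopes. So it has the same truncation as they do.

This proves the claim.

By compactness of $S$, there are $u_0,\dots,u_{m-1}\in X$ in cyclic order, with $m\ge3$, and functions $g_j$ such that $c_{g_j}=c$ on a neighbourhood of the closed arc $[u_j,u_{j+1}]$. Indices are taken modulo $m$. Choose pairwise disjoint open arcs $U_j\ni u_j$ on which both $g_{j-1}$ and $g_j$ have colouring $c$. Splice $g_{j-1}$ to $g_j$ inside $U_j$, obtaining $f_j,p_j,q_j$.

Let $g$ equal $f_j$ on $[p_j,q_j]$ and $g_j$ on $[q_j,p_{j+1}]$. Adjacent definitions agree near their common endpoint, so $g\in F$. Near each $v\in X$, the function $g$ agrees with a function whose colour at $v$ is $c(v)$. Hence $c_g=c$. ∎

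**Proposition 5.** *A map $c:X\to K$ equals $c_g$ for some $g\in F$ if and only if the following hold.*

- **(R1)** *$\psi_{c(u)}(u)$ holds for every $u\in X$.*
- **(R2)** *For every $u\in X$ and every $\varepsilon$, all $v\in X\setminus\{u\}$ sufficiently near $u$ on side $\varepsilon$ satisfy $c(v)=\pi^\varepsilon(c(u),\min(\lambda_u^\varepsilon(v),N))$.*
- **(R3)** *Near every irrational ray, $c$ is constant and generic.*

*Proof.* Necessity follows from Lemmas 2 and 3. For sufficiency we check the hypothesis of Lemma 4.

Let $u\in X$. By (R1) there is $g$ with $c_g(u)=c(u)$. By (R2) and Lemma 2(a), $c_g=c$ near $u$.

Let $\theta$ be irrational. Choose an open arc $U\ni\theta$ on which $c$ has a constant generic value $\kappa$, every $t_i$ is a form, and every $t_i-t_j$ has constant sign (possibly zero). Write $a_i$ for the value entries of $\kappa$ and $\rho$ for its residue. By Lemma 2(b), it suffices to find a form $L$ such that
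$$L\in\rho,\qquad \operatorname{sgn}(L-t_i)(\theta)=\operatorname{sgn}a_i\quad\text{for all }i.\tag{$**$}$$
Pick $u\in U\cap X$. By (R1), there is $g$ with $c_g(u)=\kappa$.

Suppose some $a_l=0$. The slope entries of $\kappa$ vanish, so $g=t_l$ near $u$. The form $L$ that agrees with $t_l$ on $U$ then satisfies $(**)$, because each $t_l-t_i$ has the same sign at $\theta$ as at $u$.

Suppose instead that all $a_i=\pm N$. Whenever $a_i=N$ and $a_j=-N$, we have $t_i(u)<g(u)<t_j(u)$, and hence $t_i(\theta)<t_j(\theta)$. So the sign conditions in $(**)$ ask that $L(\theta)$ lie in a nonempty open interval, possibly unbounded. Since $\theta$ is irrational, the set $\{L(\theta):L\in\rho\}$ is dense in $\mathbb R$. A suitable $L$ therefore exists. ∎

## 4. Elimination of group quantifiers

**Theorem 6.** *Every $\mathcal L$-formula can be effectively transformed into an equivalent one with no group quantifiers and no new free variables. Truth of $\mathcal L$-sentences is decidable.*

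*Proof.* It suffices to treat $\exists g\,\Phi$, where $\Phi$ has no group quantifiers.

*Normalization.* A test of $-t$ is equivalent to a Boolean combination of tests of $t$. For $n\ge1$, a test of $t$ is equivalent to a test of $nt$: multiply $k$, or both $L$ and $m$, by $n$. So we may assume that $g$ has the same coefficient $D\ge1$ wherever it occurs.

Replace $Dg$ by $g$ and add the conjunct $\forall u\,(g_u^+\equiv0\bmod D)$. This conjunct says that every linear piece of $g$ is divisible by $D$, that is, $g\in DF$. Now every test involving $g$ is a test of one of $g-t_1,\dots,g-t_r$, where the terms $t_i$ do not contain $g$.

Choose $N$ divisible by all moduli in these tests and larger than the absolute values of all their thresholds. Use the colours of §3 for this $N$ and these $t_i$. A test (V) or (S) of $g-t_i$ at $u$ is a condition on $c_g(u)$. A test (C) of $g-t_i$ is a Boolean combination of conditions on $c_g(u)$ and tests of $t_i$.

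Thus $\Phi$ becomes a formula $\Phi'(c_g)$ in which $g$ occurs only through its colouring. By Proposition 5,
$$\exists g\,\Phi\iff\exists c:X\to K\ \big[\,(\mathrm{R1})\text{ and }(\mathrm{R2})\text{ and }(\mathrm{R3})\text{ and }\Phi'(c)\,\big].$$

*The right side needs no group quantifiers.* The map $c$ is a partition of $X$ into $|K|$ sets, so it is quantified by set variables.

- (R1) is expressed using Lemma 3 and Lemma 1(2).
- In (R2), "sufficiently near on side $\varepsilon$" is expressed using the cyclic order. For $v$ close to $u$ on that side, $\min(\lambda_u^\varepsilon(v),N)$ is the $k<N$ for which $D_k^\varepsilon(u,v)$ holds, or is $N$ if there is no such $k$. So Lemma 1(3) applies.
- (R3) says that every branch with infinitely many steps in each direction contains a node on whose subtree $c$ is constant and generic. This is an MSO condition.

This eliminates the quantifier, and every step is effective.

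*Decidability.* After elimination, a sentence contains only tests of fixed forms. Tests (V) are MSO-definable by Lemma 1(4). A test (C) of a form, or a test (S) of the zero form, has a computable truth value independent of the point. A test (S) of a nonzero form defines a computable set of at most two points. We obtain an MSO sentence about $\mathcal T$, which is decided by Rabin's theorem. ∎

### Proof of Theorem A

Theorem 6 gives decidability of $\mathrm{Th}(F,x,y)$. It remains to express quantification over ideals in $\mathcal L$.

Put $\operatorname{supp}f=\{v\in X:f(v)\ne0\}$. For a set $Y$ of nodes and a set $Z\subseteq X$, let $I(Y,Z)$ consist of those $f\in F$ whose support is covered by finitely many arcs $A_w$ with $w\in Y$, together with finitely many points of $Z$. This is an ideal, and "$f\in I(Y,Z)$" is expressible in $\mathcal L$. We show that every ideal $I$ has this form.

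Put
$$Y=\{w:A_w\cap X\subseteq\operatorname{supp}f\text{ for some }f\in I\},\qquad Z=\bigcup_{f\in I}\operatorname{supp}f.$$

Let $f\in I$. At a sufficiently large depth of the forest, $|f|$ is linear on every arc $A_w$ of that depth. On each such arc it is either positive or identically zero. These finitely many arcs cover all but finitely many points of $X$. Hence $f\in I(Y,Z)$.

Conversely, let $g\in I(Y,Z)$. A finite sum of absolute values of members of $I$ gives $0\le f\in I$ with $\operatorname{supp}g\subseteq\operatorname{supp}f$. Divide the plane into finitely many pointed rational cones on which both $f$ and $|g|$ are linear. For some $n$, the inequality $|g|\le nf$ holds at the generators of all these cones, and therefore everywhere. So $g\in I$. ∎

## 5. Proofs of Theorems B and C

We use the following standard facts [2, 3, 10].

- Every finite union $C$ of rational polyhedral cones is the support of a finite *unimodular* fan, meaning that each cone is generated by part of a basis of $\mathbb Z^n$.
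- $F(C)$ consists of all continuous functions on $C$ given by integer linear forms on the cones of some finite rational fan with support $C$.
- If $C$ is the cone over $P\times\{1\}$ and $\omega$ is the last coordinate, then $M(P)$ is the interval $[0,\omega]$ of $F(C)$. Its operations are $a\oplus b=(a+b)\wedge\omega$ and $\neg a=\omega-a$, and they define its lattice order.
- The quotients of this MV-algebra are the intervals $[0,\omega]$ in the quotients of $F(C)$.

### Decidability in Theorem B

Let $\dim C\le2$, and discard the trivial case $C=\{0\}$. Take a unimodular fan on $C$. Subdivide each two-dimensional cone at the sum of its two generators. The fan is still unimodular, and every two-dimensional cone now has one old ray and one new ray.

Identify each two-dimensional cone with the first quadrant by the lattice isomorphism sending its old generator to $e_0$ and its new generator to $e_1$. Identify each maximal one-dimensional cone with the ray of $e_0$. A ray shared by several cones is then sent to the *same* $e_i$ in all of them.

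An element of $F(C)$ is represented by a tuple $(f_\sigma)$ of elements of $F$, indexed by the maximal cones. The only constraints are
$$(f_\sigma-f_{\sigma'})(e_i)=0$$
whenever $\sigma$ and $\sigma'$ share a ray sent to $e_i$. Two tuples represent the same element exactly when corresponding entries agree on the relevant quadrant or ray. The operations are coordinatewise.

All of this is expressible in $\mathcal L$, so $\mathrm{Th}(F(C))$ is decidable by Theorem 6. Each fixed element of $F$ is an ℓ-group term in $x,y$, so finitely many elements of $F(C)$ may also be named. Naming $\omega$ gives decidability of $M(P)$ when $\dim P\le1$.

### Decidability in Theorem C

The two-generated ℓ-groups are the quotients $F/I$. Given a sentence $\varphi$, form $\varphi^I$ by replacing each equation $s=t$ with $s-t\in I$. Then $\varphi$ holds in all these quotients if and only if $F\models\forall I\,\varphi^I$. Theorem A decides this.

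The one-generated MV-algebras are the intervals $[0,y]$ in those quotients $F/I$ that satisfy $0\le x\le y$, so the same argument applies. For fewer generators, restrict to ideals containing the unwanted generators.

### Undecidability in Theorems B and C

Regard a bipartite graph as two nonempty sorts with a relation between them. The theory of finite bipartite graphs is hereditarily undecidable [11]. That is, no decidable set of sentences contains all valid sentences and consists only of sentences true in all finite bipartite graphs.

In an ℓ-group or MV-algebra, define a *block* of $p\ge0$ to be a minimal nonzero $b$ such that $b\wedge b'=0$ and $b\vee b'=p$ for some $b'$. Let $p,q,s\ge0$, where $p$ and $q$ have blocks. Define a bipartite graph whose sorts are the blocks of $p$ and the blocks of $q$, with $b$ adjacent to $b'$ when $b\wedge b'\wedge s\ne0$. For a graph sentence $\varphi$, let $\varphi^*$ say that $\varphi$ holds in all graphs so defined. If $\varphi$ is valid, then $\varphi^*$ holds in every ℓ-group and every MV-algebra.

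Now let $d=\dim C\ge3$, and let $\omega\in F(C)$ be positive on $C\setminus\{0\}$. We show that every finite bipartite graph arises in $F(C)$ from parameters in $[0,\omega]$.

Choose a $d$-dimensional cone of a unimodular fan on $C$. Identify it with the orthant, with coordinates $z_1,\dots,z_d$. For an open box $B=\prod_{i<d}(\alpha_i,\beta_i)$ with positive integer endpoints, define on this cone
$$h_B=\omega\wedge\Big(0\vee\bigwedge_{i<d}\big((z_i-\alpha_iz_d)\wedge(\beta_iz_d-z_i)\big)\Big).$$
This function vanishes on the boundary of the cone, so it extends by zero to an element of $F(C)$. It is positive exactly on the open cone over $B\times\{1\}$, which is connected.

Given $E\subseteq\{1,\dots,m\}\times\{1,\dots,n\}$, choose an integer $R>2\max(m,n)+1$. Put
$$H_i=(2i,2i+1)\times(1,R)^{d-2},\qquad V_j=(1,R)\times(2j,2j+1)\times(1,R)^{d-3},$$
$$p=\bigvee_i h_{H_i},\qquad q=\bigvee_j h_{V_j},\qquad s=0\vee\bigvee_{(i,j)\in E}h_{H_i\cap V_j}.$$
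If $b\wedge b'=0$ and $b\vee b'=p$, then the open sets $\{b>0\}$ and $\{b'>0\}$ partition $\{p>0\}$. So $b$ equals $p$ on a union of connected components of $\{p>0\}$ and vanishes elsewhere. The blocks of $p$ are therefore the $h_{H_i}$. Likewise, the blocks of $q$ are the $h_{V_j}$. Finally, $h_{H_i}\wedge h_{V_j}\wedge s\ne0$ exactly when $(i,j)\in E$.

Hence, if $\varphi^*$ holds in $F(C)$ or in its interval $[0,\omega]$, then $\varphi$ holds in all finite bipartite graphs. By hereditary undecidability, every class of ℓ-groups containing $F(C)$ has an undecidable theory. The same holds for every class of MV-algebras containing some $M(P)$ with $\dim P\ge2$.

Taking one-element classes completes Theorem B. Taking the classes of $n$-generated algebras, which contain $F_3$ for $n\ge3$ and $M([0,1]^2)$ for $n\ge2$ respectively, completes Theorem C. ∎

### A lower bound

**Proposition 7.** *No decision procedure for $\mathrm{Th}(F_2)$ runs in elementary time.*

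*Proof.* The blocks of $p>0$ in $F$ are its restrictions to the finitely many connected components of $\{p>0\}\subseteq S$. Call $h>0$ *connected* if it is a block of itself.

Given $p,q,f,g\ge0$, mark a block $b$ of $p$ when $b\wedge q\ne0$. Put $b\preceq b'$ when every connected $h$ with $h\wedge f=0$, $h\wedge g\ne0$ and $h\wedge b'\ne0$ also satisfies $h\wedge b\ne0$. Whenever $\preceq$ is a linear order, this defines a finite binary word.

Every nonempty word occurs. Take $f,g,b_1,\dots,b_n\ge0$ positive exactly on separated arcs in this cyclic order. Let $p=\sum b_i$, and let $q$ be the sum of the blocks to be marked. Then $b_i\preceq b_j$ exactly when $i\le j$.

So first-order satisfiability over finite words reduces in polynomial time to $\mathrm{Th}(F)$. That problem is not elementary [14]. ∎
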